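# Gaps in the Vertex Slice Sequence of the Hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut the $d$-dimensional cube with a hyperplane and count the vertices of the resulting polytope. The largest possible count, $\nu_d=\lceil d/2\rceil\binom{d}{\lfloor d/2\rfloor}$, goes back to O'Neil, but not every smaller integer occurs. De Loera, Lopez-Campos, and Torres [1] asked for the structure of the set of counts and for its gaps. They found the gaps up to $4d-10$, and one more gap, $\nu_d-1$, in even dimension.

We determine all the gaps from $3\sqrt2\,d^{3/2}$ onward, for every $d\ge50$. There are none when $d$ is odd. When $d$ is even, they are exactly the integers $\nu_d-j$ with $j$ odd and $1\le j<d/2-1$. The threshold is sharp, since the last gap below it equals $3\sqrt2\,d^{3/2}-O(d)$. There are $\Theta(d^{3/2})$ gaps in total, and we describe them explicitly up to $O(\sqrt d)$ exceptions.

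Large counts are obtained by sweeping two opposite facets independently. Small counts are controlled by a rigidity property of hyperplanes that cut off few vertices of the cube and pass through many.

**Index Terms:** Hypercube; hyperplane slice; vertex slice sequence; antichain; threshold function.

## I. Introduction

A plane cuts the three-dimensional cube in a point, a segment, or a polygon with three, four, five, or six vertices. In higher dimension the list of possible vertex numbers has holes. For instance, no hyperplane slice of the four-dimensional cube has three or five vertices.

The end of the list is classical. O'Neil [2] observed that the edges crossed by a hyperplane form an antichain in a suitable partial order, and he obtained the exact maximum $\nu_d$ from a generalization of Sperner's theorem [3]. Slices of cubes of small dimension were studied by Lawrence [4], and general algorithms for finding extremal slices of polytopes are given in [5].

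De Loera, Lopez-Campos, and Torres [1] call the list of vertex numbers of a polytope its *vertex slice sequence*, and they call the missing values *gaps*. They ask what the structure of this sequence is and how large the gaps can be, with the hypercube as one of their main cases. For the cube, they prove three results.

- For $d\ge4$, the only values up to $4d-10$ that occur are the powers $2^i$ with $i<d$ and the numbers $d$, $2d-2$, $3d-5$, and $3d-4$.
- For even $d>4$, the number $\nu_d-1$ is a gap.
- For $d\le7$, the whole sequence is determined, with the help of a computer.

Brandenburg and Meroni [6] confirmed these computations as part of their enumeration of combinatorial types of slices. A related problem counts only the vertices of the cube that lie on a subspace [7], [8]. To our knowledge, the gaps between $4d-10$ and $\nu_d-1$, a range of exponential length, have not been determined for general $d$.

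In this paper, we show that the gaps fall into two groups. The first consists of about $d/4$ integers just below $\nu_d$, and it is present only in even dimension. The second consists of $\Theta(d^{3/2})$ small integers, and it ends at $3\sqrt2\,d^{3/2}-O(d)$. Every integer between the two groups is the number of vertices of a slice.

Section II fixes the notation and gives a formula for the number of vertices of a slice. Section III states the results, and Section IV proves them from four lemmas. Section V lists what remains open. Three of the lemmas are proved in the Appendix.

## II. Preliminaries

### A. Slices and Gaps

Let $Q_d=[0,1]^d$. We identify its vertices with the subsets of $[d]=\{1,\dots,d\}$. Logarithms are in base 2, and $[x,y]$ denotes the set of integers between $x$ and $y$ when it refers to counts.

Let $H$ be a hyperplane that meets $Q_d$. The vertices of the slice $H\cap Q_d$ are of two kinds: the vertices of $Q_d$ that lie on $H$, and one point on each edge whose endpoints lie strictly on opposite sides of $H$. We denote their total number by $v(H)$.

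**Definition 1 (Vertex Slice Sequence):** Let $\mathcal V_d$ be the set of all values of $v(H)$. A *gap* is a positive integer smaller than $\max\mathcal V_d$ that does not belong to $\mathcal V_d$.

We use two known results. The first is due to O'Neil [2]; see [1] for the reduction to hyperplanes that contain no vertex of the cube. The second is the edge-isoperimetric inequality [9], [10].

**Proposition 1 (Largest Slice):** The largest element of $\mathcal V_d$ is $\nu_d=\lceil d/2\rceil\binom{d}{\lfloor d/2\rfloor}$.

**Proposition 2 (Edge Boundary):** At least $s(d-\log s)$ edges of $Q_d$ leave any set of $s\ge1$ vertices.

### B. Counting the Vertices of a Slice

Write $H=\{x: w\cdot x=\theta\}$ and $w(X)=\sum_{j\in X}w_j$. We say that $H$ is *positive* if all the weights $w_j$ are positive and $0<\theta<w([d])$.

If exactly $t$ weights vanish, the slice is the product of $Q_t$ with a slice of $Q_{d-t}$, and the number of vertices is multiplied by $2^t$. If no weight vanishes and $v(H)>1$, then reflections $x_j\mapsto1-x_j$ make $H$ positive. In particular, every odd element of $\mathcal V_d$ other than 1 comes from a positive hyperplane.

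For a positive hyperplane, set
$$\mathcal A=\{X: w(X)<\theta\},\qquad \mathcal B=\{X: w(X)=\theta\}.$$

**Lemma 1 (Counting Formula):** If $H$ is positive, then
$$v(H)=\sum_{X\in\mathcal A}(d-2|X|)-\sum_{Y\in\mathcal B}(|Y|-1).\tag{1}$$

*Proof:* The family $\mathcal A$ is closed under taking subsets, so it spans $\sum_{X\in\mathcal A}|X|$ edges. Hence the first sum counts the edges that leave $\mathcal A$. Each $Y\in\mathcal B$ is the endpoint of exactly $|Y|$ of these edges, and together they give a single vertex of the slice. Every other edge that leaves $\mathcal A$ gives one vertex. ∎

**Definition 2 (Size and Excess):** The *size* of a positive hyperplane is $s=|\mathcal A|$. Its *excess* is
$$E=2\sum_{X\in\mathcal A\setminus\{\emptyset\}}(|X|-1)+\sum_{Y\in\mathcal B}(|Y|-1).$$

The excess is nonnegative, and (1) becomes
$$v(H)=(d-2)s+2-E.\tag{2}$$

**Example 1 (Size and Excess):** Take $d=3$ and $w=(1,1,1)$. For $\theta=3/2$ we have $s=4$ and $E=0$, and the slice is a hexagon. For $\theta=2$ the three pairs lie on $H$. Then $s=4$ and $E=3$, and the slice is a triangle.

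### C. Standard Excesses

**Definition 3 (Standard Excesses):** Let $T_b=b(b+3)/2$. For $0\le b\le(s-2)/2$, let
$$I_b(s)=[\,T_b,\;T_b+s-2-2b\,].$$
The set $\mathcal E(s)$ of *standard excesses* is the union of these intervals and of the numbers $\binom b2$ with $0\le b\le s-1$.

Both endpoints of $I_b(s)$ are nondecreasing in $b$, and $T_{b+1}-T_b=b+2$. Hence the number of integers strictly between $I_b(s)$ and $I_{b+1}(s)$ is
$$\max\{0,\;3b+3-s\}.\tag{3}$$
This number vanishes for $b<\lfloor s/3\rfloor$. Moreover, $T_{\lfloor s/3\rfloor}\ge(s-2)(s+7)/18$. Therefore,
$$[0,\,s^2/18]\subseteq\mathcal E(s)\qquad\text{for } s\ge6.\tag{4}$$

**Example 2 (Standard Excesses):** We have $\mathcal E(1)=\mathcal E(2)=\{0\}$, $\mathcal E(3)=\{0,1\}$, and $\mathcal E(4)=\{0,1,2,3\}$. By (2), these correspond to the counts $d$, $2d-2$, $3d-5$, $3d-4$, and $4d-9,\dots,4d-6$.

## III. Statement of the Main Results

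**Theorem 1 (Large Values):** Let $d\ge50$, and let $N$ be an integer with $3\sqrt2\,d^{3/2}\le N\le\nu_d$.

- *Odd dimension:* if $d$ is odd, then $N\in\mathcal V_d$.
- *Even dimension:* if $d$ is even, then $N$ is a gap if and only if $\nu_d-N$ is odd and smaller than $d/2-1$.

To describe the remaining values, define
$$\mathcal W_d=\{1\}\cup\{(d-2)s+2-E:\ 1\le s\le d+1,\ E\in\mathcal E(s)\},$$
$$\mathcal U_d=\bigcup_{0\le t\le d/2}\{2^tN: N\in\mathcal W_{d-t}\}.$$

**Theorem 2 (Small Values):** The following statements hold as $d\to\infty$.

- *Last small gap:* the largest gap below $3\sqrt2\,d^{3/2}$ equals $3\sqrt2\,d^{3/2}-O(d)$.
- *Number of gaps:* there are $\Theta(d^{3/2})$ gaps.
- *Explicit description:* we have $\mathcal U_d\subseteq\mathcal V_d$, and all but $O(\sqrt d)$ elements of $\mathcal V_d$ below $3\sqrt2\,d^{3/2}$ belong to $\mathcal U_d$.

In particular, the largest gap of $Q_d$ is $3\sqrt2\,d^{3/2}-O(d)$ for odd $d$, whereas it is $\nu_d-1$ for even $d$.

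The constant $3\sqrt2$ can be read off from (2). Increasing the size by one raises the count by $d-2$, and the excess has to fill in the values that are skipped. By (4), the standard excesses do so once $s^2/18\ge d$, that is, from $s=3\sqrt{2d}$ onward. Excesses as large as $\binom{s-1}{2}$ also occur, but we will see that they are too sparse to close all the gaps.

## IV. Proof and Discussion

We begin by showing that every standard excess occurs.

**Lemma 2 (Realization of Standard Excesses):** For $d\ge3$, we have $\mathcal W_d\subseteq\mathcal V_d$.

*Proof:* A hyperplane that touches the cube in one vertex gives the value 1. Now let $1\le s\le d+1$ and $E\in\mathcal E(s)$. We take $\theta=2$, and we give weight 3 to every coordinate not mentioned below.

If $E=\binom b2$ with $b\le s-1$, use $b$ weights equal to 1 and $s-1-b$ weights equal to $3/2$. Then $\mathcal A$ consists of the empty set and $s-1$ singletons, and $\mathcal B$ consists of $\binom b2$ pairs.

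If $E=T_b+h$ with $0\le h\le s-2-2b$, use the following weights:

- one weight equal to $3/4$;
- $b$ weights equal to 1;
- $h$ weights equal to $5/4$;
- $s-2-2b-h$ weights equal to $3/2$.

Then $\mathcal A$ consists of the empty set, $s-1-b$ singletons, and $b$ pairs, while $\mathcal B$ consists of $\binom b2+h$ pairs. The excess is $2b+\binom b2+h=T_b+h$.

In both cases the hyperplane is positive, with size $s$ and excess $E$, and we conclude by (2). ∎

The next lemma, proved in Appendix A, covers most of the range of Theorem 1.

**Lemma 3 (Values Above $4d^2$):** Let $d\ge50$. Every integer $N\in[4d^2,\nu_d]$ belongs to $\mathcal V_d$, unless $d$ is even and $\nu_d-N$ is odd and smaller than $d/2-1$.

*Proof of Theorem 1:* We treat the two ranges not covered by Lemma 3, and then we show that its exceptions are gaps.

Suppose first that $3\sqrt2\,d^{3/2}\le N\le d^2-d$. Let
$$s=\Big\lceil\frac{N-2}{d-2}\Big\rceil,\qquad E=(d-2)s+2-N.$$
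Since $d^2-d=(d-2)(d+1)+2$, we have $s\le d+1$. We also have $s\ge N/d\ge\sqrt{18d}$, so that $0\le E<d\le s^2/18$. By (4) and Lemma 2, $N\in\mathcal V_d$.

Suppose next that $d^2-d\le N\le4d^2$. Write $N=d+(d-4)t+R$ with $R\in[d+3,2d-2]$, which is possible because this interval contains $d-4$ integers. Write $R=2a-\varepsilon$ with $\varepsilon\in\{0,1\}$, and set $e=t-a$. Then $(d+3)/2\le a\le d-1$ and $d<t<5d$. Consequently,
$$0\le e<5d<d^2/8<\binom a2.$$

Take $w_j=1+2^{j-d}$ for $j\le a$ and $w_j=3$ for $j>a$. The pairs contained in $[a]$ have distinct weights, all strictly between 2 and 3. Choose $\theta\in(2,3)$ so that exactly $e$ pairs lie below $H$ and exactly $\varepsilon$ pairs lie on $H$. The other members of $\mathcal A$ are the empty set and the $a$ singletons in $[a]$. By (1),
$$v(H)=d+(d-2)a+(d-4)e-\varepsilon=N.$$

Finally, let $d$ be even. Then $\nu_d$ is even, so it remains to show that every odd value $v(H)>1$ is at most $\nu_d-(d/2-1)$. We may assume that $H$ is positive. The first sum in (1) is even, hence $\mathcal B\ne\emptyset$.

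As in [1], we translate $H$ off the vertices of the cube, but we do so in both directions. Let $H^-$ and $H^+$ be obtained by slightly decreasing and slightly increasing $\theta$. By (1),
$$v(H^-)=v(H)+\sum_{Y\in\mathcal B}(|Y|-1),\qquad v(H^+)=v(H)+\sum_{Y\in\mathcal B}(d-|Y|-1).$$
Adding the two identities and applying Proposition 1 gives
$$2v(H)+(d-2)|\mathcal B|\le2\nu_d,$$
which is the required bound. ∎

To prove that a small number is a gap, we must exclude every hyperplane. Two lemmas make this possible. The first, proved in Appendix B, says that a large excess is necessarily standard. The second, proved in Appendix C, says that a slice with few vertices cuts off few vertices of the cube.

**Lemma 4 (Rigidity of Large Excesses):** A positive hyperplane of size $s$ has excess $E\le s^2/2+3s^{3/2}$. If $s\ge16000$ and $E>s^2/18+4s$, then $E\in\mathcal E(s)$.

**Lemma 5 (Size of a Small Slice):** Let $d$ be sufficiently large, and let $H$ be a positive hyperplane with $v(H)\le5d^{3/2}$. Then there is a positive hyperplane with the same number of vertices whose size is $v(H)/d+O(\log^2d)$.

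*Proof of Theorem 2:* Throughout the proof, $d$ is sufficiently large.

*Last small gap.* Set
$$x=\sqrt{2d},\qquad s=\lfloor3x\rfloor-100,\qquad b=\lfloor x\rfloor-5,$$
and consider the two blocks of 80 consecutive integers
$$G_1=[T_{b+1}-80,\,T_{b+1}-1],\qquad G_2=[T_{b+2}-80,\,T_{b+2}-1].$$
Since $3b+3-s\ge85$, it follows from (3) that neither block meets any interval $I_{b'}(s)$.

We have $T_b\ge(x-6)^2/2$ and $T_{b+2}\le(x-3/2)^2/2$. We also have $s^2/18+4s\le d-21x$. Thus every $E\in G_1\cup G_2$ satisfies
$$s^2/18+4s<d-6x<E<d-2.\tag{5}$$
Define $N(E)=(d-2)s+2-E$. All these numbers are equal to $3\sqrt2\,d^{3/2}-O(d)$, and they are smaller than $3\sqrt2\,d^{3/2}$. We show that one of them is a gap.

Suppose that $N(E)$ is odd and belongs to $\mathcal V_d$. By Lemma 5, it is attained by a positive hyperplane of size $s'=s+i$ with $i=O(\log^2d)$. By (2), the excess of this hyperplane is
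$$E'=E+i(d-2).$$
Since $E'\ge0$ and $E<d-2$, we have $i\ge0$.

We claim that $E'>s'^2/18+4s'$. For $i=0$ this is (5). For $i\ge1$ it holds because $E'\ge(2-o(1))d$, whereas $s'^2/18+4s'=(1+o(1))d$. Hence Lemma 4 gives $E'\in\mathcal E(s')$, and one of the following two cases occurs.

1. *$E'=\binom{b'}2$ for some $b'<s'$.* Then $E'\le s'^2/2=(9+o(1))d$. As $E'\ge(i+1)(d-6x)$, this forces $i\le8$. Consecutive triangular numbers larger than $d/2$ differ by more than 80. Thus, for each $i$, this case occurs for at most one $E$ in each block. In total, it accounts for at most 9 elements of each block.

2. *$E'\in I_{b'}(s')$ for some $b'\le(s'-2)/2$.* Then $E'\le(9/4+o(1))d$, which forces $i\le1$. The value $i=0$ is excluded by the choice of the blocks. Hence $i=1$, $E'=(2+o(1))d$, and $b'=(2+o(1))\sqrt d$.

   For such $b'$, the interval $I_{b'}(s+1)$ has length $(3\sqrt2-4+o(1))\sqrt d<\sqrt d/4$. The left endpoints of consecutive intervals are $(2+o(1))\sqrt d$ apart. Therefore, two values of $E$ that fall under this case differ either by less than $\sqrt d/4$ or by more than $1.7\sqrt d$. On the other hand, an element of $G_1$ and an element of $G_2$ differ by $(\sqrt2+o(1))\sqrt d$. Hence this case occurs in at most one of the two blocks.

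Take a block in which the second case does not occur. It contains 40 values of $E$ for which $N(E)$ is odd, and at most 9 of these numbers belong to $\mathcal V_d$. The others are gaps.

*Number of gaps.* The upper bound follows from Theorem 1. For the lower bound, let $N\in\mathcal V_d$ be odd, with $1<N\le d^{3/2}$. By Lemmas 4 and 5, we can write $N=(d-2)s+2-E$ with
$$s\le(1+o(1))\sqrt d,\qquad 0\le E\le(1/2+o(1))d.$$
The parity of $E$ is determined by $s$, so there are at most $(1/4+o(1))d^{3/2}$ such integers $N$. Hence at least $(1/4-o(1))d^{3/2}$ odd integers are gaps.

*Explicit description.* The inclusion $\mathcal U_d\subseteq\mathcal V_d$ follows from Lemma 2 by adding $t$ zero weights.

For the converse, we first note that, for each $s$, only $O(1)$ nonstandard excesses can occur. For $s<16000$, this follows from the first part of Lemma 4. For $s\ge16000$, a nonstandard excess satisfies $E\le s^2/18+4s$. Choose $b$ with $T_b\le E<T_{b+1}$. Then $b\le s/3+12$, because $T_b\ge b^2/2$. Since $E$ lies strictly between $I_b(s)$ and $I_{b+1}(s)$, formula (3) shows that $b\ge\lfloor s/3\rfloor$, and it leaves at most 39 possibilities for $E$ for each $b$.

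Now let $N\in\mathcal V_d\setminus\mathcal U_d$ with $N<3\sqrt2\,d^{3/2}$, and take a hyperplane that attains $N$. If it has $t$ zero weights, then $N=2^tN'$ and $t=O(\log d)$. Since $N\notin\mathcal U_d$, we have $N'>1$. By Lemma 5, the value $N'$ is attained in dimension $d-t$ by a positive hyperplane of size $O(2^{-t}\sqrt d+\log^2d)$. Its excess is nonstandard, again because $N\notin\mathcal U_d$. Thus there are $O(2^{-t}\sqrt d+\log^2d)$ possibilities for $N'$, and summing over $t$ gives $O(\sqrt d)$ possibilities for $N$. ∎

The two groups of gaps have different causes. The small gaps arise because a hyperplane that cuts off $s$ vertices cannot realize enough different excesses. The large gaps arise from parity. In even dimension, an odd count requires a vertex of the cube on the hyperplane, and this costs at least $d/2-1$ vertices of the slice.

## V. Conclusions

We have determined the vertex slice sequence of $Q_d$ exactly from $3\sqrt2\,d^{3/2}$ onward, for every $d\ge50$. We have also shown that this threshold cannot be lowered by more than $O(d)$. Below the threshold, the sequence agrees with the explicit set $\mathcal U_d$ up to $O(\sqrt d)$ values. This answers the question of [1] on the structure of the sequence and on the largest gap for hypercubes of large dimension.

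We do not identify the $O(\sqrt d)$ exceptional values. They come from hyperplanes of bounded size, or from hyperplanes whose excess is $s^2/18+O(s)$. Theorem 1 also does not cover the dimensions $8\le d\le49$, and we have not tried to optimize the bound $d\ge50$.

## Appendix

### A. Sweeping Two Facets: Proof of Lemma 3

Give the coordinate $j<d$ the weight $w_j=1+2^{j-d}$. The subsets of $[d-1]$ then have distinct weights. List them as $X_1,X_2,\dots$ in order of increasing weight; their cardinalities are nondecreasing along this list.

Let $1\le\sigma_1<\sigma_0<2^{d-1}$ and $\varepsilon_0,\varepsilon_1\in\{0,1\}$. For $k\in\{0,1\}$, choose $\theta_k$ as follows. If $\varepsilon_k=1$, take $\theta_k=w(X_{\sigma_k+1})$. If $\varepsilon_k=0$, take $\theta_k$ strictly between $w(X_{\sigma_k})$ and $w(X_{\sigma_k+1})$.

Set $\theta=\theta_0$ and $w_d=\theta_0-\theta_1>0$. The resulting hyperplane is positive, and it acts on the facet $x_d=k$ with threshold $\theta_k$. By (1), its slice has
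$$\sum_{i\le\sigma_0}(d-2|X_i|)+\sum_{i\le\sigma_1}(d-2-2|X_i|)-\varepsilon_0(|X_{\sigma_0+1}|-1)-\varepsilon_1|X_{\sigma_1+1}|\tag{6}$$
vertices.

Let
$$M_r=\binom{d-1}{r},\qquad P_r=\sum_{j<r}M_j,\qquad \alpha_r=2rM_r.$$
Since $(d-1-2j)M_j=(j+1)M_{j+1}-jM_j$, the first two sums in (6) add up to $\alpha_r$ when $\sigma_0=\sigma_1=P_r$. We write $\delta=d-2r$ whenever $r$ is fixed. Then
$$\alpha_{r+1}-\alpha_r=(2\delta-2)M_r.$$
Let $m=\lfloor d/2\rfloor$. We cover the range $[4d^2,\nu_d]$ in three steps.

*Step 1: the interval $[\alpha_r+2d^2,\ \alpha_{r+1}-2d^2]$, for $2\le r\le m-1$.* Here $2\le\delta\le d-4$. Take $\sigma_k=P_r+s_k$ with $0\le s_1<s_0<M_r$. Then (6) equals
$$\alpha_r+\delta s_0+(\delta-2)s_1-c,$$
where $c$ can be chosen to be $0$, $r-1$, or $r$.

Given $N$ in the interval, choose $c$ so that $T=N-\alpha_r+c$ is even, and let $\tau=T/(2\delta-2)$. Since $2\delta(\delta-1)+r\le2d^2$, we have $\delta\le\tau\le M_r-\delta$.

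Choose an integer $s_1$ with $\tau-\delta\le s_1<\tau$ and $s_1\equiv-T/2\pmod\delta$. Then
$$s_0=\frac{T-(\delta-2)s_1}{\delta}=\tau+\frac{(\delta-2)(\tau-s_1)}{\delta}$$
is an integer, and $\tau\le s_0\le\tau+\delta-2$. Thus $0\le s_1<s_0<M_r$, and (6) equals $N$.

*Step 2: the interval $[\alpha_r-2d^2,\ \alpha_r+2d^2]$, for $3\le r\le(d-1)/2$.* Here $1\le\delta\le d-6$. Take
$$\sigma_0=P_r+M_{r-1}+z,\qquad \sigma_1=P_{r-1}-q,$$
where $1\le q\le\delta$ and
$$-M_{r-1}\le z<M_r-M_{r-1}.\tag{7}$$
Since $\delta\le M_{r-2}$, we have $|X_{\sigma_1+1}|=r-2$. By (7), we have $|X_{\sigma_0+1}|=r$.

Compared with $\sigma_0=\sigma_1=P_r$, the first sum in (6) gains $\delta(M_{r-1}+z)$, and the second sum loses $\delta M_{r-1}+(\delta+2)q$. Hence (6) equals
$$\alpha_r+\delta z-(\delta+2)q-c,$$
where $c$ can be chosen to be $0$, $r-2$, or $r-1$.

Given $N$ in the interval, choose $c$ so that $T=N-\alpha_r+c$ is even. Choose $q\in[1,\delta]$ with $q\equiv-T/2\pmod\delta$. Then $z=(T+(\delta+2)q)/\delta$ is an integer, and
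$$\delta|z|\le2d^2+r+\delta(\delta+2)<3d^2.$$
Therefore (7) holds as soon as
$$\delta M_{r-1}\ge3d^2\qquad\text{and}\qquad\delta(M_r-M_{r-1})=\frac{\delta^2M_r}{d-r}\ge3d^2.$$
If $r\le d/4$, both inequalities follow from $\delta\ge d/2$, $M_{r-1}\ge\binom{d-1}2$, and $M_r\ge\binom{d-1}3$. If $r>d/4$, they follow from $M_r\ge M_{r-1}\ge\binom{d-1}5\ge3d^3$, which holds for $d\ge50$.

*Step 3: the top of the range.* If $d=2m+1$, then $\nu_d=\alpha_m+M_m$. Take $\sigma_1=P_m$, $\sigma_0=P_m+s_0$ with $1\le s_0\le M_m$, and $\varepsilon_0=\varepsilon_1=0$. Then (6) equals $\alpha_m+s_0$, which covers $[\alpha_m+1,\nu_d]$.

If $d=2m$, then $\nu_d=\alpha_m=\alpha_{m-1}+2M_{m-1}$. Take $\sigma_1=P_{m-1}$ and $\sigma_0=P_m-i$, with $0\le i<M_{m-1}$. Then (6) takes the following values:

- $\nu_d-2i$, with $\varepsilon_0=\varepsilon_1=0$;
- $\nu_d-2i-(m-1)$, with $\varepsilon_0=0$ and $\varepsilon_1=1$;
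- $\nu_d-2i-(m-2)$, with $\varepsilon_0=1$ and $\varepsilon_1=0$, provided that $i\ge1$.

Since $M_{m-1}>d^2$, we obtain $\nu_d-j$ for every $j\in[0,2d^2]$ that is even or at least $m-1$.

Finally, $\alpha_2=2(d-1)(d-2)<2d^2$. Hence the three steps together cover all the integers in the statement. ∎

### B. Rigidity of Large Excesses: Proof of Lemma 4

Rescale so that $\theta=2$. Call a coordinate *light* if its weight is smaller than 1, *central* if its weight equals 1, and *heavy* otherwise. Let $u$ and $b$ be the numbers of light and central coordinates.

Every set with at most one light coordinate, at most one central coordinate, and no heavy coordinate belongs to $\mathcal A$. So does every set that consists of at most two light coordinates. Thus
$$(u+1)(b+1)\le s,\qquad u\le\sqrt{2s}.\tag{8}$$

The $\binom b2$ pairs of central coordinates belong to $\mathcal B$. Every other set $Z\in\mathcal A\cup\mathcal B$ contains at most one coordinate that is not light, so it contains at least $|Z|-1$ light coordinates.

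Consider the pairs $(Z,j)$ in which $Z\in\mathcal A\cup\mathcal B$ and $j\in Z$ is light. Such a pair is determined by $j$ and by the set $Z\setminus\{j\}$, which belongs to $\mathcal A$. Hence there are at most $us$ such pairs, and
$$E\le\binom b2+2us.\tag{9}$$
Together with (8), this proves that $E\le s^2/2+3s^{3/2}$.

Now let $s\ge16000$ and $E>s^2/18+4s$. If $u=2$, then (8) and (9) give $E\le s^2/18+4s$. If $u\ge3$, they give $E\le s^2/32+3s^{3/2}\le s^2/18$. Hence $u\le1$.

If $u=0$, then $\mathcal A$ contains no set with two or more elements, and the only such sets in $\mathcal B$ are the central pairs. Therefore $E=\binom b2$, with $b\le s-1$.

If $u=1$, let $j_0$ be the light coordinate. Every set with three or more elements has weight larger than 2. The pairs in $\mathcal A\cup\mathcal B$ are of the following types:

- the $\binom b2$ central pairs, which lie in $\mathcal B$;
- the $b$ pairs $\{j_0,j\}$ with $j$ central, which lie in $\mathcal A$;
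- some pairs $\{j_0,j\}$ with $j$ heavy, say $p$ of them in $\mathcal A$ and $h$ of them in $\mathcal B$.

Consequently,
$$E=\binom b2+2b+2p+h=T_b+2p+h.$$
For each of the $b+p+h$ pairs $\{j_0,j\}$ above, the singleton $\{j\}$ belongs to $\mathcal A$. Counting also $\emptyset$ and $\{j_0\}$, we obtain $s\ge2+2b+2p+h$. Thus $b\le(s-2)/2$ and $E\in I_b(s)$. ∎

### C. Size of a Small Slice: Proof of Lemma 5

The map $x\mapsto(1,\dots,1)-x$ sends $H$ to a positive hyperplane with the same number of vertices, and it exchanges the two sides. Hence we may assume that $s\le2^{d-1}$.

All the proper subsets of a set $Y\in\mathcal B$ belong to $\mathcal A$, so $|Y|\le\log(s+1)$. Thus each vertex of the slice lies on at most $\log(s+1)$ of the edges that leave $\mathcal A$. By Proposition 2,
$$v(H)\ge\frac{s(d-\log s)}{\log(s+1)}.$$

If $s\ge2^{d/2}$, the right-hand side is at least $2^{d/2}/d$, which contradicts $v(H)\le5d^{3/2}$ for large $d$. Therefore $d-\log s\ge d/2$. It follows that $s/\log(s+1)\le10\sqrt d$, so that $s=O(\sqrt d\log d)$.

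The first part of Lemma 4 now gives $E=O(d\log^2d)$. By (2),
$$s=\frac{v(H)-2+E}{d-2}=\frac{v(H)}d+O(\log^2d).$$
∎
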